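# Bose–Einstein condensation in high dimensionality: anisotropic traps at all couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the ground state of the repulsive Gross–Pitaevskii equation in high dimension, with no assumption of symmetry. The trap may be any convex potential whose curvature is comparable to that of a harmonic trap with frequencies $\omega_1,\dots,\omega_D$. The small parameter is $\delta=\max_i\omega_i/\sum_i\omega_i$. We prove a formula for the energy and chemical potential with relative error $O(\delta)$, uniformly in the coupling and the anisotropy. For harmonic traps the formula is elementary. We also find the limiting density, a shell with a squared Airy profile. For isotropic traps, the zeroth-order approximation of McKinney and Watson is shown to miss a term of relative order $\delta^{2/3}$ and to misplace almost all of the atoms as $D\to\infty$.

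## I. Introduction

The mean-field model of a trapped condensate at zero temperature is the Gross–Pitaevskii equation (GPE). In $D$ dimensions, with $\hbar=m=1$, it reads
$$
-\tfrac12\Delta\psi+V\psi+g|\psi|^2\psi=\mu\psi,\qquad \int|\psi|^2=1, \tag{1}
$$
where $V$ is the trap and the coupling $g>0$ includes the number of atoms. The ground state is the positive minimizer of
$$
\mathcal E[\psi]=\langle\psi|H|\psi\rangle+\frac g2\int|\psi|^4,\qquad H=-\tfrac12\Delta+V .
$$
We write $E$ for the minimum and $n=\psi^2$ for the density, so that $\mu=E+\frac g2\int n^2$.

The Thomas–Fermi approximation (TFA) discards the kinetic energy [1]. Its surface corrections were found by boundary-layer methods [2] and later proved, also for general traps [3]. Those results take $g\to\infty$ at fixed $D$. McKinney and Watson [4] used the inverse dimension as the small parameter and obtained a zeroth-order approximation for isotropic traps that keeps a centrifugal part of the kinetic energy. Fite and McKinney [5] carried this approach over to hypercylindrical symmetry. The method relies on symmetry to reduce the number of variables. Reference [4] gives no error bound and leaves the finite-$\delta$ corrections open.

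We obtain the corrections, with an error bound, for a much wider class of traps. In a harmonic trap with arbitrary frequencies the result is as follows. Solve
$$
g=2T\prod_{i=1}^D\Biggl(\frac{\pi e}{\sqrt{\omega_i^2+T^2}-T}\Biggr)^{1/2}
\quad\text{for } T, \text{ and put}\quad
w^3=\sum_{i=1}^D\Bigl(\sqrt{1+\omega_i^2/T^2}-1\Bigr). \tag{2}
$$
Then both $\mu$ and $E$ equal
$$
\frac12\sum_{i=1}^D\sqrt{\omega_i^2+T^2}+T\Bigl[a\,w+\tfrac12\ln D-6\ln\max(w,1)\Bigr] \tag{3}
$$
up to a relative error at most $C\delta$. Here $-a=-2.338\ldots$ is the first zero of the Airy function, and $C$ is a universal constant.

Our starting point is the logarithmic Schrödinger equation of Białynicki-Birula and Mycielski [6], whose Gaussian states in harmonic traps are known [7]. We connect it to the GPE through the concentration of $-\ln\rho$ for log-concave densities $\rho$, due to Bobkov and Madiman [8]. A similar Airy shift was proved for one-dimensional reaction–diffusion fronts by Goh, Kaper, Scheel and Vo [9]. Our proof is variational and uses no reduction by symmetry.

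## II. Earlier approximations to the ground state

For $V=r^2/2$, the TFA and the ground-state approximation of Ref. [4] are
$$
g\,n_{TF}=\Bigl(\mu_{TF}-\frac{r^2}2\Bigr)_+,\qquad
g\,n_{MW}=\Bigl(\mu_{MW}-\frac{D^2}{8r^2}-\frac{r^2}2\Bigr)_+ . \tag{4}
$$
Normalization fixes each chemical potential. The second density vanishes beyond an outer radius $R_{\max}$.

For large $D$, the weight $r^{D-1}$ puts nearly all the mass of either density at its edge. The edge is where the discarded derivatives matter most, so the accuracy of Eq. (4) is not evident. We determine it in Section VIII.

## III. Effective dimensionality

Let $\Omega=\mathrm{diag}(\omega_1,\dots,\omega_D)$ with all $\omega_i>0$. We consider smooth traps with $V(0)=0$, $\nabla V(0)=0$ and Hessian
$$
\Omega^2\le V''(x)\le\Lambda^2\Omega^2\qquad\text{for all }x. \tag{5}
$$
Every harmonic trap qualifies with $\Lambda=1$. Larger $\Lambda$ admits anharmonic and nonseparable traps. We put
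$$
\omega=\max_i\omega_i,\qquad \delta=\frac{\omega}{\sum_i\omega_i}\ge\frac1D .
$$
Thus $1/\delta$ counts the dimensions, each weighted by its frequency, and $\delta=1/D$ for an isotropic trap.

Throughout, $C$ denotes constants that depend only on $\Lambda$. They do not depend on $D$, $g$ or the frequencies.

## IV. Zeroth-order density

### A. Construction

For a parameter $T>0$ define
$$
c_i=2\Bigl(\sqrt{\omega_i^2+T^2}-T\Bigr),\quad K=\mathrm{diag}(c_i),\quad c=\max_i c_i,\quad \tau=T+\omega .
$$
Since $\omega_i^2=c_i(T+c_i/4)$, we have $c\le2\omega$ and $\omega_i^2\le\tau c_i$.

**Lemma 1.** There are a smooth function $Y$ and a constant $F$ such that $\rho=e^{-Y}$ is a probability density and
$$
V=F+TY-\tfrac14\Delta Y+\tfrac18|\nabla Y|^2,\qquad K\le Y''\le\Lambda^2K . \tag{6}
$$

The first relation says that $\sqrt\rho$ solves the logarithmic equation $H\sqrt\rho+T\sqrt\rho\ln\rho=F\sqrt\rho$.

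*Proof.* We use a standard control representation [10]. Let $x_t$ be a Brownian motion started at $x$ with an adapted drift $\alpha_t$, and let
$$
J(x)=\inf_\alpha\ \mathbb E\int_0^\infty e^{-2Tt}\bigl(|\alpha_t|^2+2V(x_t)\bigr)\,dt .
$$
Dynamic programming shows that $J$ is a viscosity solution of $V=TJ-\frac14\Delta J+\frac18|\nabla J|^2$.

Among paths with $\xi(0)=h$, the quantity $2\int_0^\infty e^{-2Tt}(|\dot\xi|^2+|\Omega\xi|^2)dt$ has minimum $h\cdot Kh$, attained at $\xi_i=h_ie^{-c_it/2}$. Given drifts for $x\pm h$, use their average for $x$, and let $\xi$ be half the difference of the two trajectories. Then Eq. (5) gives
$$
J(x+h)+J(x-h)-2J(x)\ge h\cdot Kh .
$$
Conversely, given a drift $\alpha$ for $x$, use $\alpha\pm\dot\xi$ for $x\pm h$, with the minimizing $\xi$. This bounds the same second difference above by $\Lambda^2h\cdot Kh$.

Hence $J\in C^{1,1}$, and it is smooth by elliptic regularity. Add a constant to normalize it. ∎

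Let $\langle\cdot\rangle$ denote averages in $\rho$, and put
$$
Q=|\nabla Y|^2,\quad M=\Delta Y,\quad S=\langle Y\rangle,\quad I=\langle Q\rangle=\langle M\rangle,\quad U=\tfrac18I+\langle V\rangle=F+TS .
$$
Thus $S$ is the entropy of $\rho$, and $U$ is its kinetic plus trap energy. By Eq. (6),
$$
\sum_ic_i\le I\le C\tau D,\qquad I/\Lambda^2\le M\le\Lambda^2I .
$$

### B. Choice of $T$

For any normalized real $\psi=f\sqrt\rho$ of finite energy, integration by parts gives
$$
\langle\psi|H|\psi\rangle=F+\tfrac12\int|\nabla f|^2\rho+T\int Y\psi^2 . \tag{7}
$$
Relative entropy is nonnegative, so $\rho$ is the unique density minimizing $\langle\psi|H|\psi\rangle+T\int\psi^2\ln\psi^2$.

Comparing the minimizers at two values of $T$ shows that $S(T)$ is nondecreasing. It is also continuous. Indeed, the Hessian bounds make the minimizers precompact, with uniform Gaussian tails, on compact intervals of $T$, and each limit is the unique minimizer. There is therefore exactly one $T$ with
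$$
g=2Te^{S(T)}, \tag{8}
$$
and we use this value from now on.

The inequality $x\ge1+\ln x$ gives $\frac g2n\ge T(1+S+\ln n)$. Together with Eq. (7), this yields
$$
E\ge U+T+T\int n\ln(n/\rho). \tag{9}
$$

Stationarity of $\rho$ under dilations gives the virial identity
$$
\langle x\cdot\nabla V-Q/4\rangle=DT . \tag{10}
$$
By Eq. (5), $|\Omega x|^2\le x\cdot\nabla V\le2\Lambda^2V$. Hence $\langle|\Omega x|^2\rangle\le C\tau D$ and $E\ge U\ge DT/(2\Lambda^2)$. Also $E\ge\frac12\sum_i\omega_i$. It follows that
$$
\tau+\delta DT\le C\delta E . \tag{11}
$$

### C. Fluctuations

We use three published facts about a density $e^{-Y}$ with $Y''\ge K$.

1. Every function $G$ satisfies $\mathrm{Var}\,G\le\langle\nabla G\cdot K^{-1}\nabla G\rangle$ [11].
2. If $\nabla G\cdot K^{-1}\nabla G\le\sigma^2$ everywhere, then $|G-\langle G\rangle|$ exceeds $r$ with probability at most $2e^{-r^2/2\sigma^2}$ [12].
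3. The quantity $|Y-S|$ exceeds $r\sqrt D$ with probability at most $2e^{-r/16}$ [8].

A symmetric matrix with $0\le B\le\Lambda^2K$ obeys $BK^{-1}B\le\Lambda^2B$. The same holds with $\Omega^2$ in place of $K$, and $K^{-1}\le\tau\Omega^{-2}$. Note also that $\nabla V(x)=Bx$, where $B$ is an average of $V''$. Fact 1 therefore gives
$$
\mathrm{Var}\,Q\le CcI,\qquad \mathrm{Var}(x\cdot\nabla V)+\mathrm{Var}\,|\Omega x|^2\le C\tau^2D . \tag{12}
$$
Fact 2 applies to $\sqrt Q$ with $\sigma^2=\Lambda^4c$. Since $(\sqrt I-\langle\sqrt Q\rangle)^2\le\mathrm{Var}\sqrt Q\le\Lambda^4c$, we obtain
$$
\bigl\langle e^{X^2/(8\Lambda^4c)}\bigr\rangle\le C,\qquad X=\bigl|\sqrt Q-\sqrt I\bigr| . \tag{13}
$$

**Lemma 2.** For all real $t$, $\ \mathrm{vol}\{Y\le t\}\le Ce^t/\sqrt D$.

*Proof.* The function $q(t)=e^{-t}\,\mathrm{vol}\{Y\le t\}$ is the probability density of $Y$ plus an independent unit exponential variable. It is log-concave by Prékopa's theorem [11]. A log-concave density on the line is bounded by the inverse of its standard deviation [13]. So it suffices to show that $\mathrm{Var}\,Y\ge D/C$.

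Let $x_0$ minimize $Y$, and put $Z=x-x_0$ and $N=Z\cdot\nabla Y-D$. Integration by parts gives $\langle Nh\rangle=\langle Z\cdot\nabla h\rangle$. Taking $h=1$, $Y$ and $N$ gives
$$
\langle N\rangle=0,\qquad\langle NY\rangle=D,\qquad\langle N^2\rangle=D+\langle Z\cdot Y''Z\rangle\le(1+\Lambda^2)D .
$$
The last step uses $Z\cdot Y''Z\le\Lambda^2Z\cdot\nabla Y$. The Cauchy–Schwarz inequality now gives $\mathrm{Var}\,Y\ge D/(1+\Lambda^2)$. ∎

## V. Ground state in variable dimensionality

Define
$$
w=\Bigl(\frac I{2T}\Bigr)^{1/3},\qquad L=\tfrac12\ln D-6\ln\max(w,1),\qquad Y_0=S+L,
$$
$$
E_*=U+T(aw+L)=F+TY_0+aTw . \tag{14}
$$

**Theorem 1.** For every $D\ge1$, every trap satisfying Eq. (5) and every $g>0$,
$$
|E-E_*|+|\mu-E_*|\le C\,\delta\,E .
$$

Since $I\le8E$ and $DT\le CE$, the Airy term $aTw$ is at most $CD^{-2/3}E$. Section VIII shows that this size is attained.

The order $\delta$ cannot be improved by any formula that serves for both $E$ and $\mu$. In an isotropic harmonic trap, $\mu/E$ tends to its Thomas–Fermi value $1+2/(D+2)$ as $g\to\infty$.

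For the density, let $\mathcal A(z)=\mathrm{Ai}(z-a)/\mathrm{Ai}'(-a)$ for $z>0$ and $\mathcal A(z)=0$ otherwise. This is the normalized Dirichlet ground state of $-\partial_z^2+z$ on the half-line, with eigenvalue $a$. It satisfies
$$
0\le\mathcal A(z)\le z\quad(z>0),\qquad\int\mathcal A'^2=\frac a3,\qquad\int z\mathcal A^2=\frac{2a}3 .
$$

**Theorem 2.** Consider a sequence of traps and couplings with $\Lambda$ fixed and $\delta E/(Tw)\to0$. Then the distribution of $(Y(x)-Y_0)/w$ under the condensate density $n(x)\,dx$ converges weakly to $\mathcal A(z)^2dz$.

When the ratios $\omega_i/\omega_j$ stay bounded, the hypothesis holds throughout the range $D^{-1/2}\ll T/\omega\ll D^{1/2}$.

If $D$ is below any fixed $D_0$, Theorem 1 is immediate, because $\delta\ge1/D_0$, $\mu\le2E$ and $|E_*|\le CE$. We therefore assume that $D$ exceeds a large universal constant.

## VI. Upper bound

We prove that
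$$
E\le E_*+C\tau . \tag{15}
$$
The trial density is a mixture of Airy shells, one on each level set of $Y$. Each shell is dilated so that its interaction energy is small.

Let $W$ be the point of $[1,\sqrt D]$ nearest to $w$. Put $A(t)=W^{-1/2}\mathcal A(t/W)$ and $L_W=\frac12\ln D-6\ln W$. For real $y$ define
$$
n_y(x)=\rho(x)A\bigl(Y(x)-y\bigr)^2,\qquad D\ell_y=L_W+S-y+\frac{|S-y|}{\sqrt D} .
$$
Since $\int n_y\,dy=\rho$, the density
$$
\tilde n(x)=\int e^{-D\ell_y}\,n_y(e^{-\ell_y}x)\,dy
$$
is normalized.

**Interaction energy.** Apply the Cauchy–Schwarz inequality in $y$ with the probability density $m(y)=e^{-|S-y|/\sqrt D}/(2\sqrt D)$. Because $e^{-D\ell_y-y}/m(y)=2W^6e^{-S}$,
$$
\int\tilde n^2\le\int\frac{e^{-D\ell_y}}{m(y)}\int n_y^2\,dx\,dy=2W^6e^{-S}\int_0^\infty e^{-t}A(t)^4dt\le48\,e^{-S}.
$$
By Eq. (8), the interaction energy is at most $48T$.

**Kinetic and trap energy.** Extend $\langle\cdot\rangle$ to include a variable $t$, independent of $x$, with density $A^2$. Put $\beta=A'(t)/A(t)$ and $\ell=\ell_{Y(x)-t}$. The kinetic energy is convex in the density, so
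$$
\langle\sqrt{\tilde n}|H|\sqrt{\tilde n}\rangle\le\Bigl\langle\tfrac18e^{-2\ell}Q(1-2\beta)^2+V(e^\ell x)\Bigr\rangle . \tag{16}
$$
We expand in $\ell$. Note that $|\ell|\le C\zeta/\sqrt D$, where $\zeta=1+(|Y-S|+t)/\sqrt D$.

*Zeroth order.* Since $\langle\beta\rangle=0$, this term equals $U+\frac12I\int A'^2$.

*First order.* This term is
$$
\bigl\langle\ell\,(x\cdot\nabla V-Q/4)\bigr\rangle+\langle\ell Q\beta\rangle-\langle\ell Q\beta^2\rangle .
$$
By Eqs. (10) and (12) and $\langle\ell^2\rangle\le C/D$, the first average is
$$
DT\langle\ell\rangle+O(\tau)=T\bigl(L_W+\langle t\rangle\bigr)+O(\tau).
$$
In the second average, write $D\ell=(L_W+S-Y)+t+O(\zeta)$. The first part contributes zero by independence. The part $t$ contributes $-I/(2D)$, and the last part contributes $O(I/D)$. So the second average is $O(\tau)$.

The third average is at most $CI/(\sqrt D\,W^2)$ in absolute value. This is $O(\tau)$ in each of the cases $W=1$, $W=w$ and $W=\sqrt D$.

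*Remainder.* By Eq. (5), the remainder is at most
$$
C\Bigl\langle\ell^2e^{2|\ell|}\bigl[Q(1-2\beta)^2+|\Omega x|^2\bigr]\Bigr\rangle .
$$
For large $D$,
$$
\ell^2e^{2|\ell|}\le\frac CD\exp\frac{|Y-S|+t}{64\sqrt D}.
$$
The $t$ integral is bounded because $1\le W\le\sqrt D$. The $x$ integral is at most $C\tau D$, by Cauchy–Schwarz, Fact 3 and Eq. (12). So the remainder is $O(\tau)$.

Collecting terms and using $I=2Tw^3$, we have
$$
E\le U+TL_W+\frac{aT}3\Bigl(\frac{w^3}{W^2}+2W\Bigr)+C\tau .
$$
For $W=w$ this is Eq. (15). For $w<1$ the right side differs from that of Eq. (15) by $O(T)$. For $w>\sqrt D$ it differs by $O(\tau)$, since then $Tw\le Tw^3/D=I/(2D)\le C\tau$. This proves Eq. (15).

## VII. Lower bound

To treat both theorems together, fix $\varphi\in C_c^\infty(0,\infty)$, possibly zero. Let $a_\varphi$ be the lowest Dirichlet eigenvalue of $-\partial_z^2+z+\varphi(z)$ on the half-line. In this section constants may also depend on $\varphi$. We prove that
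$$
E-\frac{\mu-E}2+Tw\int\varphi\Bigl(\frac{Y-Y_0}w\Bigr)n\ \ge\ F+TY_0+a_\varphi Tw-C\delta E . \tag{17}
$$

### A. Replacing the interaction by a wall

Let $P=C_0(I+T)+T(Y_0-Y)$ where $Y<Y_0$, and $P=0$ elsewhere. The constant $C_0$ is fixed below. Sum Lemma 2 over unit intervals of $Y$, and use $I+T\le3T\max(w,1)^3$. This gives
$$
\int P^2dx\le\frac{C(I+T)^2e^{Y_0}}{\sqrt D}\le CT^2e^S\le CgT .
$$
Since $\frac g4n^2\ge Pn-P^2/g$, Eq. (7) yields
$$
E-\frac{\mu-E}2\ge F+\tfrac12\int|\nabla f|^2\rho+\int(TY+P)\,n-CT,\qquad f=\sqrt{n/\rho}. \tag{18}
$$

We have $TY+P\ge TY_0$ everywhere. If $Tw$ is at most a fixed multiple of $\tau$, Eq. (17) follows at once from Eq. (11). We may therefore assume that $Tw/\tau$ exceeds a large constant. In particular, $w$ is large and $c\le Tw$.

### B. Concentration in the true ground state

We claim that
$$
\frac1w\int X^2n\le C\delta E . \tag{19}
$$
Equations (9) and (15) give $\int n\ln(n/\rho)\le C(w+\ln D)$. Combine this with Eq. (13) and the Gibbs inequality $\int\Phi n\le\int n\ln(n/\rho)+\ln\langle e^\Phi\rangle$. The result is
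$$
\frac1w\int X^2n\le Cc\Bigl(1+\frac{\ln D}w\Bigr).
$$
If $w\ge\ln D$, Eq. (11) proves the claim.

Suppose $w<\ln D$. Since $c_i/\omega_i^2\ge c/\omega^2$, we have
$$
I\ge\frac c{\omega^2}\sum_i\omega_i^2\ge\frac c{D\delta^2}.
$$
Multiplying $c\le2D\delta^2Tw^3$ by $c\le Tw$ gives $c\le\delta\sqrt{2D}\,Tw^2$. Hence
$$
\frac{c\ln D}w\le\delta\sqrt{2D}\,T\ln^2D\le C\delta DT,
$$
and Eq. (11) again applies.

### C. A generalized centrifugal term

We first show that
$$
|\nabla V|\le C\tau\bigl(\sqrt Q+\sqrt I\bigr). \tag{20}
$$
Differentiating Eq. (6) gives
$$
\nabla V=T\nabla Y+\tfrac14Y''\nabla Y-\tfrac14\nabla M . \tag{21}
$$
Average this identity over $x+\xi$, where $\xi$ is a centered Gaussian vector with covariance $\tau^{-1}$ times the identity. Gaussian integration by parts gives
$$
\mathbb E\,\nabla M(x+\xi)=\tau\,\mathbb E\,[Y''(x+\xi)\,\xi].
$$
For any symmetric matrices $0\le B\le\Lambda^2K$, possibly depending on $\xi$,
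$$
\mathbb E|B\xi|^2\le\Lambda^4c\,\mathbb E[\xi\cdot K\xi]\le CI .
$$
This bounds the averaged last term of Eq. (21) by $C\tau\sqrt I$. It also gives $\mathbb E|\nabla Y(x+\xi)|\le\sqrt{Q(x)}+C\sqrt I$, which bounds the other two terms. Finally,
$$
\mathbb E|\nabla V(x+\xi)-\nabla V(x)|^2\le\frac{\Lambda^4\omega^2}\tau\sum_i\omega_i^2\le C\tau^2I .
$$
These estimates prove Eq. (20).

Next we use the square completion behind Hardy's inequality. For a scalar function $\eta$, expanding $\int|\nabla f+\eta f\nabla Y|^2\rho\ge0$ gives
$$
\int|\nabla f|^2\rho\ge\int G\,n,\qquad G=\eta(M-Q)-\eta^2Q+\nabla\eta\cdot\nabla Y . \tag{22}
$$
We take
$$
\eta=\theta-b(Y),\qquad\theta=\frac{M}{2\max(Q,M/2)}-\frac12 ,
$$
where $b\le\frac12$ is bounded and Lipschitz. Then $G$ grows at most quadratically, so Eq. (22) extends from compactly supported functions to the ground state. Put $k=b'+b^2$.

Where $Q>M/2$, direct substitution gives
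$$
G=\frac{(M-Q)^2}{4Q}-Qk+\frac{\nabla M\cdot\nabla Y}{2Q}-\frac{M\,\nabla Y\cdot Y''\nabla Y}{Q^2}.
$$
The first term contains $M^2/(4Q)$. After the factor $\frac12$ in Eq. (18), it reduces for an isotropic trap to the centrifugal term $D^2/(8r^2)$ of Eq. (4). The last two terms are $O(\tau)$, by Eqs. (20) and (21) and $Q\ge I/(2\Lambda^2)$.

Where $Q<M/2$,
$$
G=\frac Q4+(M-2Q)\Bigl(\frac12-b\Bigr)-Qk .
$$
In both regions, therefore,
$$
G\ge\Bigl(\frac Q4-\frac M2\Bigr)_+-Qk-C\tau . \tag{23}
$$

### D. The Airy layer

**Lemma 3.** Put $p(z)=z+\varphi(z)-a_\varphi$. There is a constant $C_1$ with the following property. For each $0<\varepsilon\le1$ there is a smooth positive function $u$ on $(0,\infty)$ such that, with $\chi=u''/u$,
$$
|\chi|\le\frac{C_1}\varepsilon,\qquad\chi+\frac{\varepsilon\chi^2}{C_1}\le p+C_1\varepsilon,\qquad\frac{u'}u\le\frac{C_1}z .
$$
Moreover, $|u'/u|\le C_1/z$ for $z\le1$, and $u'/u$ is bounded for $z\ge1$.

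*Proof.* Let $v>0$ be the Dirichlet ground state, so that $v''=pv$. It vanishes linearly at $0$ and is a decreasing Airy function for large $z$. Take $u=v+\varepsilon h$ with $h=\tanh z$.

We have $-2h\le h''\le0$, $\ 0\le h'\le h/z$ and $|p|v\le Ch$. These facts give the bounds on $u'/u$, as well as
$$
|\chi|\le\frac{|p|v}u+2\le\frac C\varepsilon,\qquad p-\chi\ge\frac{\varepsilon ph}u .
$$
Choose $z_1$ so that $p\ge0$ for $z\ge z_1$. For $z\le z_1$ we have $h\le Cv$, so $|\chi|\le C$ and $\chi\le p+C\varepsilon$. For $z\ge z_1$ we have $p-\chi\ge0$ and
$$
\varepsilon\chi^2\le2\varepsilon\Bigl(\frac{pv}u\Bigr)^2+8\varepsilon\le\frac{C\varepsilon ph}u+8\varepsilon\le C(p-\chi)+8\varepsilon .
$$
Both cases give the second inequality once $C_1$ is large. ∎

Take $\varepsilon=C_1/w$ and $z=(Y-Y_0+2C_1)/w$. Define
$$
b(Y)=\frac{u'(z)}{w\,u(z)}\quad(Y\ge Y_0),\qquad b(Y)=b(Y_0)\quad(Y<Y_0).
$$
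Since $w\ge2C_1$, Lemma 3 gives $b\le\frac12$ and $|b(Y_0)|\le\frac12$.

For $Y>Y_0$ we have $k=\chi/w^2$, so $|k|\le1/w$. Using $|Q-I|\le X^2+2\sqrt I\,X$ and $I=2Tw^3$,
$$
\tfrac12Qk\le\tfrac12Ik+\tfrac12wIk^2+\frac{X^2}w
=Tw\Bigl(\chi+\frac{\chi^2}w\Bigr)+\frac{X^2}w
\le Tw\,p(z)+CT+\frac{X^2}w .
$$
With Eq. (23), this gives
$$
\tfrac12G+TY+P+Tw\,\varphi(z)\ge TY_0+a_\varphi Tw-C\tau-\frac{X^2}w . \tag{24}
$$

For $Y<Y_0$ we have $k=b^2\le\frac14$, so Eq. (23) gives $\frac12G\ge-M/4-C\tau$. In this region $TY+P=TY_0+C_0(I+T)$, while $M\le\Lambda^2I$ and $Tw\le I$. Choose $C_0=\Lambda^2+|a_\varphi|+\max|\varphi|$. Then Eq. (24) holds here too.

Integrate Eq. (24) against $n$, and use Eqs. (18), (19) and (22). Replacing $\varphi(z)$ by $\varphi((Y-Y_0)/w)$ costs $O(T)$. This proves Eq. (17).

### E. Proof of the theorems

Take $\varphi=0$. Equations (11), (15) and (17) give
$$
E_*-C\delta E\le E-\tfrac12(\mu-E)\le E\le E_*+C\delta E,
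$$
which proves Theorem 1.

For Theorem 2, apply Eq. (17) to $\sigma\varphi$ with a fixed real number $\sigma$. Subtract Eq. (15) and divide by $Tw$. This gives
$$
\sigma\int\varphi\Bigl(\frac{Y-Y_0}w\Bigr)n\ge a_{\sigma\varphi}-a-o(1).
$$
First-order perturbation theory gives $a_{\sigma\varphi}=a+\sigma\int\varphi\mathcal A^2+O(\sigma^2)$. Pass to the limit along the sequence, and then let $\sigma\to0$ from each side. The integral converges to $\int\varphi\mathcal A^2$. Since $\mathcal A^2$ has total mass one on $(0,\infty)$, weak convergence follows. ∎

## VIII. Harmonic traps

### A. Arbitrary frequencies

For $V=\frac12\sum_i\omega_i^2x_i^2$, Eq. (6) is solved by $Y=\frac12\sum_ic_ix_i^2+\text{const}$. Then
$$
e^S=\prod_i\Bigl(\frac{2\pi e}{c_i}\Bigr)^{1/2},\qquad I=\sum_ic_i,\qquad U=\frac12\sum_i\sqrt{\omega_i^2+T^2}.
$$
Equations (8) and (14) become Eqs. (2) and (3).

By Eq. (11), we may change $E_*$ by $O(T)$ without affecting Theorem 1. We use this freedom to make the chemical potential exact in both coupling limits. Put
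$$
\tilde\mu=\frac12\sum_i\sqrt{\omega_i^2+T^2}+T\bigl[\lambda_D+6(\nu-1-\ln\nu)\bigr], \tag{25}
$$
where
$$
\nu=\max\Bigl(1,\frac{aw}6\Bigr),\qquad\lambda_D=\Bigl[2e^{D/2}\,\Gamma\bigl(\tfrac D2+2\bigr)\Bigr]^{2/(D+2)}-\frac D2 .
$$
Stirling's formula gives $\lambda_D=\frac12\ln D+O(1)$. Hence $\tilde\mu=E_*+O(T)$, and $|\mu-\tilde\mu|\le C\delta E$ at every coupling.

Now fix the trap, in any dimension. As $g\to0$, both $T$ and $Tw$ vanish, so $\tilde\mu$ tends to the ideal-gas value $\frac12\sum_i\omega_i$. As $g\to\infty$, we have $\nu=1$ eventually, and $g\prod_i\omega_i\sim2T(2\pi eT)^{D/2}$. The Thomas–Fermi normalization is
$$
g\prod_i\omega_i=\frac{(2\pi)^{D/2}\mu_{TF}^{D/2+1}}{\Gamma(D/2+2)} .
$$
It follows that $\mu_{TF}\sim(D/2+\lambda_D)T\sim\tilde\mu$.

### B. Comparison in the isotropic trap

Let all $\omega_i=1$, and let $D\to\infty$ at fixed $T$. Put $s=1/c$ and $\epsilon(s)=1/(8s)+s/2$. Then
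$$
U=D\epsilon(s),\qquad 2s\epsilon'(s)=T,\qquad g=2T(2\pi es)^{D/2},\qquad w^3=\frac D{2sT}.
$$

For the approximation of Ref. [4], write $R_{\max}^2=Ds_1$, so that $\mu_{MW}=D\epsilon(s_1)$. Laplace's method at the outer edge turns the normalization of Eq. (4) into
$$
g=\frac{(2\pi es_1)^{D/2}}{\sqrt{\pi D}}\,\bigl[2s_1\epsilon'(s_1)+o(1)\bigr],
$$
uniformly for $s_1$ near $s$. The normalization integral increases with $\mu_{MW}$, so its root satisfies $D\ln(s_1/s)=\ln D+O(1)$. Therefore $\mu_{MW}=U+\frac12T\ln D+O(1)$.

Since $\delta E=O(1)$ in this limit, Theorem 1 gives
$$
\mu-\mu_{MW}=a\Bigl(\frac{DT^2}{2s}\Bigr)^{1/3}-2T\ln D+O(1). \tag{26}
$$
The same normalization argument for the TFA gives $\mu_{TF}\sim Ds/2$. The relative errors in $\mu$ are thus:

| Approximation | Relative error as $D\to\infty$ at fixed $T$ |
|---|---|
| Thomas–Fermi | tends to $1/(1+4s^2)$ |
| McKinney–Watson | of exact order $\delta^{2/3}$ |
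| Eq. (3) or Eq. (25) | $O(\delta)$ |

The densities differ more sharply. At $r=R_{\max}$,
$$
Y-S=\frac D2\Bigl(\frac{s_1}s-1\Bigr)=O(\ln D).
$$
Also $Y_0-S=O(\ln D)$, whereas $w$ grows as $D^{1/3}$. By Theorem 2, the fraction of atoms inside $R_{\max}$ tends to zero. Almost the whole condensate lies in an Airy shell just outside the region where $n_{MW}$ is nonzero.

## IX. Conclusions

In high effective dimension, the GPE energy is given at leading order by the ground state of a logarithmic Schrödinger equation, with $T$ fixed by Eq. (8). The Airy and logarithmic corrections depend on the trap only through $D$, $T$ and the kinetic energy of that state. The resulting formula has relative error $O(\delta)$ for every repulsive coupling and every trap satisfying Eq. (5).

For harmonic traps the formula requires the solution of one scalar equation. For separable anharmonic traps, $Y$ is a sum of one-variable functions, so only one-dimensional problems remain.

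The analysis confirms the leading chemical potential of McKinney and Watson, supplies the two terms missing from it, and corrects the limiting density. We have not evaluated the constant in Theorem 1, so we make no numerical accuracy claim for a particular three-dimensional condensate. Vortex states and attractive interactions are not covered.
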